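\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{The volume of the gothic locus via pairs of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Torres-Teigell's formula for the Masur-Veech volume of the gothic locus $\G\subset\cH(2^3)$. We parametrise $\G$ by one linear and two cubic polynomials and estimate the flat area by rescaling two elementary integrals. The volume is then read off from a Segre class on the plane blown up at twenty points.
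\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\mathrm{GL}^+(2,\bR)$ acts on every stratum of flat surfaces, and its orbit closures are cut out by real linear equations in period coordinates~\cite{EMM}. When the equations are rational, such an affine invariant manifold contains a lattice, which singles out a Lebesgue measure on it. The measure of the set of surfaces of area at most one is its Masur-Veech volume.

This paper is concerned with the gothic locus $\G$, the affine invariant manifold of dimension four that McMullen, Mukamel and Wright found in genus four~\cite{MMW} (the definition is recalled in Section~\ref{sub:gothic}). Our purpose is to give a direct proof of the following result.

\begin{theorem}[Torres-Teigell~\cite{Tor}]\label{thm:main}
The gothic locus $\G\subset\cH(2^3)$ has Masur-Veech volume
\[
\vol(\G)=\frac{13}{2^7\cdot 3^5}\,\pi^4 .
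\]
\end{theorem}

As in~\cite{Tor}, the measure is normalised by the lattice of classes whose absolute periods lie in $\bZ\oplus i\bZ$.

The classical way to find such a volume is to count square-tiled surfaces~\cite{Zor,EO}. The original proof of Theorem~\ref{thm:main} does this through the Euler characteristics of the arithmetic gothic Teichm\"uller curves. It relies on the Hilbert modular form constructed in~\cite{MT}, on its behaviour at the boundary of Hilbert modular surfaces of square discriminant, and on asymptotics of divisor sums.

A second way is to regard the volume as a curvature integral and hence as an intersection number. This idea appears in~\cite{Sau} for minimal strata, in~\cite{CMS} for quadratic differentials, where it leads to Segre classes, and in~\cite{KN,Ngu} for linear subvarieties. The passage from curvature to intersection numbers is justified in~\cite{CMZ} by estimates on the multi-scale compactification. The work closest to ours is that of Chen~\cite{Che}, who computed the relevant intersection number for $\G$ and pointed out that it gives the volume up to normalisation (see also~\cite{CGM}). His calculation goes through the class of the flex locus in $\overline{\mathcal M}_{1,3}$, found with admissible covers and test curves, and an analysis of the level graphs in the boundary.

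We also integrate the curvature, but we use no compactified moduli space of curves or differentials. Up to a cover of degree $18$, the projectivised gothic locus is birational to the $\bP^1$-bundle $\bP(\cO(3)\oplus\cO(2))$ over $\bP^2$, and the area is an explicit integral over the complex line. This integral grows at most logarithmically, except at twenty points of the plane, which are of two kinds. The Schwarz lemma shows that logarithmic factors do not affect the curvature integral, so no derivative of the area has to be estimated near the boundary. The Segre number of $\cO(3)\oplus\cO(2)$ is $19$, and after correcting it at the twenty points one is left with
\[
19-2\cdot 1-18\cdot\frac{7}{12}=\frac{13}{2}.
\]
Apart from textbook material, the only result we quote is the theorem of~\cite{MMW} that $\G$ is an irreducible affine invariant manifold of dimension four.

In Section~\ref{sec:curv} we relate volumes, curvature integrals and Chern numbers. Section~\ref{sec:param} contains the parametrisation of $\G$, together with its degree and the period lattice. In Section~\ref{sec:area} we estimate the area, and in Section~\ref{sec:vol} we prove Theorem~\ref{thm:main} and compare our number with Chen's.

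\section{Masur-Veech volume and curvature}\label{sec:curv}

In this section we write the volume as a curvature integral and give a criterion for this integral to be a Chern number. Throughout the paper $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\area(X,\omega)=\frac i2\int_X\omega\wedge\bar\omega$. The letter $C$ stands for positive constants that may change from line to line, and $F\asymp G$ means $C^{-1}G\le F\le CG$.

\begin{prop}\label{prop:chern}
Let $Z$ be a smooth projective threefold, $U\subset Z$ a dense Zariski open set, $\theta$ a smooth closed real $(1,1)$-form on $Z$ and $u$ a smooth real function on $U$. Put $T=\theta+dd^cu$ and assume the following.
\begin{enumerate}
\item[(i)] The pullback of $T$ under any holomorphic map from the unit disc to $U$ is $2\,dd^c\log\area(X_\zeta,\omega_\zeta)$, for some holomorphic family of flat surfaces $(X_\zeta,\omega_\zeta)$ over the disc.
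\item[(ii)] Some hermitian line bundle on $Z$ has a holomorphic section $\Delta$, with no zeros in $U$, such that $|u|\le C+C\log\bigl(1+\bigl|\log\|\Delta\|\bigr|\bigr)$.
\end{enumerate}
Then $T^3$ is integrable and $\int_UT^3=\int_Z\theta^3$.
\end{prop}

The proof adapts the familiar cut-off argument for potentials with $\log\log$ growth (compare~\cite{Mum,GZ}).

\subsection{Normalisation of the measure}

Let $\cN$ be an affine invariant manifold of dimension four whose tangent space maps isomorphically onto a subspace $V\subset H^1(X;\bC)$ defined over $\bQ$. Put $V_\bZ=V\cap H^1(X;\bZ)$. The \emph{Masur-Veech measure} $\nu$ is given in period coordinates by the Lebesgue measure on $V$ for which $V_\bZ\oplus iV_\bZ$ has covolume one, and
\[
\vol(\cN)=\nu\bigl(\{(X,\omega)\in\cN:\area(X,\omega)\le1\}\bigr).
\]
The area is the restriction of the hermitian form $Q(v)=\frac i2\int_Xv\wedge\bar v$.

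\begin{lemma}\label{lem:cone}
Suppose that the intersection form on $V_\bZ$ has determinant $\delta\ne0$. Let $z\mapsto\omega_z$ be a holomorphic map from an open set $O\subset\bC^3$ to $\{Q>0\}\subset V$. Then the cone $\{\tau\omega_z: z\in O,\ \tau\in\bC^*,\ Q(\tau\omega_z)\le1\}$, counted with multiplicities, has measure
\[
\frac{2\pi^4}{3\delta}\int_O\bigl(dd^c\log Q(\omega_z)\bigr)^3 .
\]
\end{lemma}

\begin{proof}
In a basis of $V_\bZ$ the matrix of $Q$ is $\frac i2$ times the intersection matrix. Hence $(dd^cQ)^4=4!\,\frac{\delta}{16}\,\pi^{-4}\,\nu=\frac{3\delta}{2\pi^4}\,\nu$. On the other hand, in the coordinates $(z,\tau)$ we have $Q=|\tau|^2Q(\omega_z)$ and
\[
(dd^cQ)^4=4Q^4\,\frac{i\,d\tau\wedge d\bar\tau}{2\pi|\tau|^2}\wedge\bigl(dd^c\log Q(\omega_z)\bigr)^3 .
\]
Integration over $\tau$ contributes the factor $\int_0^14Q^3\,dQ=1$.
\end{proof}

\subsection{A lower bound for the curvature}

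The next lemma is a form of the Schwarz lemma for period maps.

\begin{lemma}\label{lem:schwarz}
For every holomorphic family of flat surfaces $(X_\zeta,\omega_\zeta)$ over the unit disc one has $\partial_\zeta\partial_{\bar\zeta}\log\area(X_\zeta,\omega_\zeta)\ge-1$ at $\zeta=0$.
\end{lemma}

\begin{proof}
Identify all the groups $H^1(X_\zeta;\bC)$ with $H^{1,0}(X_0)\oplus H^{0,1}(X_0)$, on which $Q(v+v')=\|v\|^2-\|v'\|^2$. As $Q$ is positive definite on $H^{1,0}(X_\zeta)$, this subspace is the graph of a linear map $M_\zeta\colon H^{1,0}(X_0)\to H^{0,1}(X_0)$ of norm less than one. The map $\zeta\mapsto M_\zeta$ is holomorphic and $M_0=0$, so $\|M_\zeta\|\le|\zeta|$ by the Schwarz lemma. Writing $[\omega_\zeta]=v_\zeta+M_\zeta v_\zeta$, we get
\[
\log\area(X_\zeta,\omega_\zeta)\ge\log(1-|\zeta|^2)+\log\|v_\zeta\|^2,
\]
with equality at $\zeta=0$. The last term is subharmonic because $v_\zeta$ is holomorphic, and the claim follows by comparing Laplacians at $0$.
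\end{proof}

\subsection{Integration by parts}

Suppose that $Z\setminus U$ is a divisor with simple normal crossings, whose components are cut out by sections $s_j$ of hermitian line bundles. Scale the sections so that $\lambda_j=-\log\|s_j\|^2\ge1$, and put $\psi=1+\sum\log\lambda_j$. This is a proper function $U\to[1,\infty)$. Following~\cite{CG}, let $\Omega=\Omega_0-dd^c\psi$, where $\Omega_0$ is a large K\"ahler form on $Z$. Since
\[
-dd^c\log\lambda_j=\frac{d\lambda_j\wedge d^c\lambda_j}{\lambda_j^2}-\frac{dd^c\lambda_j}{\lambda_j}
\]
and $dd^c\lambda_j$ is smooth on $Z$, the form $\Omega$ is K\"ahler on $U$, and near each point of $Z$ it is comparable to the Poincar\'e metric of a product of discs and punctured discs. In particular
\begin{equation}\label{eq:poincare}
\int_U\Omega^3<\infty,\qquad \pm dd^c\psi\le C\Omega,\qquad d\psi\wedge d^c\psi\le C\Omega ,
\end{equation}
and every tangent vector of $\Omega$-length at most $C^{-1}$ is the derivative at $0$ of a holomorphic map from the unit disc to $U$.

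\begin{proof}[Proof of Proposition~\ref{prop:chern}]
By resolution of singularities we may assume that we are in the situation just described. Then $\bigl|\log\|\Delta\|\bigr|\le C+C\sum\lambda_j$, so (ii) gives $|u|\le C\psi$. By (i) and Lemma~\ref{lem:schwarz} we have $T\ge-C\Omega$. Fix a constant $K$ such that $R=T+K\Omega\ge\Omega$.

Choose a smooth function $\chi\colon\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_k=\chi(\psi/k)$ have compact support in $U$, and
\[
dd^c\chi_k=k^{-1}\chi'(\psi/k)\,dd^c\psi+k^{-2}\chi''(\psi/k)\,d\psi\wedge d^c\psi
\]
is supported on $\{k\le\psi\le2k\}$, where $|u|\le Ck$. By~\eqref{eq:poincare} we obtain $\pm u\,dd^c\chi_k\le C\Omega$, with $C$ independent of $k$.

For $j=0,1,2$, Stokes' theorem and the identity $R=\theta+K\Omega+dd^cu$ give
\[
\int_U\chi_kR^{j+1}\Omega^{2-j}
=\int_U\bigl(\chi_k(\theta+K\Omega)+u\,dd^c\chi_k\bigr)R^j\Omega^{2-j}
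\le C\int_UR^j\Omega^{3-j}.
\]
Letting $k\to\infty$ and using induction on $j$, we find $\int_UR^3<\infty$. The forms $T$, $\theta$ and $\Omega$ all lie between $-CR$ and $CR$. Thus $T^3$ is integrable, and
\[
\Bigl|\int_U\chi_k(T^3-\theta^3)\Bigr|
=\Bigl|\int_Uu\,dd^c\chi_k\wedge(T^2+T\theta+\theta^2)\Bigr|
\le C\int_{\{\psi\ge k\}}R^3
\]
tends to zero.
\end{proof}

\section{The gothic locus and pairs of cubic polynomials}\label{sec:param}

In this section we parametrise $\G$. The family below is the plane cubic model of~\cite{MMW}, written with the Chebyshev polynomial $t^3-3t$ in the spirit of~\cite{EMMW}.

To $(a,b,c)\in\bC^3$ and $(\ell_0,\ell_1)\in\bC^2$ we attach the polynomials
\[
f=x^3-3c^2x+2a^3,\qquad g=x^3-3c^2x+2b^3,\qquad \ell=\ell_0+\ell_1x .
\]
The difference $w=f-g$ does not depend on $x$. We call the parameters \emph{admissible} if
\[
\Delta=c\,(a^3-b^3)(a^6-c^6)(b^6-c^6)\neq0
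\]
and $\ell$ has degree one and is coprime to $fg$. Then $w\ne0$ and $fg$ has six distinct roots. Let $(X,\omega)$ be the compact flat surface given by
\begin{equation}\label{eq:family}
t^3-3t=\frac{2(f+g)}{w},\qquad y^2=(t+2)\,\ell,\qquad \omega=\frac{y\,dx}{(t+2)(t^2-1)},
\end{equation}
and put $N=|w|^{-5/3}\area(X,\omega)$.

The substitution $x\mapsto\lambda x$ shows that neither $(X,\bC\omega)$ nor $N$ changes when the parameters are replaced by $(\lambda a,\lambda b,\lambda c,\lambda^3\ell_0,\lambda^2\ell_1)$. Multiplying $\ell$ by $\mu$ preserves $(X,\bC\omega)$ and multiplies $N$ by $|\mu|$. We therefore regard $\ell$ as a vector in the fibre over $[a:b:c]$ of the bundle
\[
E=\cO(3)\oplus\cO(2)\longrightarrow\bP^2 .
\]
Admissible parameters define a Zariski open subset $U$ of the bundle $\bP(E)$ of lines in $E$, and $N$ is a norm on the tautological line bundle over $U$. Evaluating it on local holomorphic sections, we get a $(1,1)$-form on $U$,
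\begin{equation}\label{eq:T}
T=dd^c\log N^2=2\,dd^c\log\area(X,\omega),
\end{equation}
where the second equality holds because $\log|w|$ is pluriharmonic.

\begin{prop}\label{prop:param}
The surfaces~\eqref{eq:family} belong to $\G$, and
\[
\vol(\G)=\frac{\pi^4}{2^6\cdot3^5}\int_UT^3 .
\]
\end{prop}

\subsection{The gothic locus}\label{sub:gothic}

A surface $(X,\omega)\in\cH(2^3)$ lies in $\G$ if it admits
\begin{itemize}
\item an involution $J$ with quotient of genus one, which fixes the zeros of $\omega$ and satisfies $J^*\omega=-\omega$, and
\item a map $\pi_B\colon X\to B$ of degree three to a curve of genus one, which sends all zeros of $\omega$ to one point and intertwines $J$ with an involution of $B$.
\end{itemize}

\begin{theorem}[\cite{MMW}]\label{thm:MMW}
The locus $\G$ is a closed irreducible subvariety of $\cH(2^3)$ of dimension four, locally defined by real linear equations in period coordinates.
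\end{theorem}

Let us check that~\eqref{eq:family} is gothic. Its first equation can be written in either of the forms
\begin{equation}\label{eq:A}
(t+2)(t-1)^2=4f/w,\qquad (t-2)(t+1)^2=4g/w .
\end{equation}
It defines a smooth plane cubic $A$, on which $dx/(t^2-1)$ is holomorphic and has no zeros. The map $x\colon A\to\bP^1$ has degree three and is simply branched over the six roots of $fg$. The function $\ell/(t+2)$ has three simple zeros on $A$, lying over the root of $\ell$, and three simple poles. Hence the double cover $\pi_A\colon X\to A$ has six branch points and $X$ has genus four. As
\begin{equation}\label{eq:square}
\omega^2=\frac{\ell}{t+2}\Bigl(\frac{dx}{t^2-1}\Bigr)^2=\frac{w^2}{16}\cdot\frac{(t-2)\,\ell}{fg}\,dx^2,
\end{equation}
the form $\omega$ is holomorphic, with three double zeros over the root of $\ell$. The involution $J$ is $y\mapsto-y$. Finally, $v=(t-1)y$ defines a map $\pi_B$ of degree three to the curve
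\[
B:\quad v^2=4\ell f/w .
\]
It intertwines $J$ with $v\mapsto-v$ and sends the three zeros of $\omega$ to one point. We thus have a morphism $\Phi\colon U\to\bP\G=\G/\bC^*$.

\subsection{The period lattice}

Put $H_A=\pi_A^*H^1(A;\bZ)$ and $H_B=\pi_B^*H^1(B;\bZ)$. These lattices are orthogonal for the intersection form, since $J$ acts on them by $+1$ and $-1$. Let $V\subset H^1(X;\bC)$ be the orthogonal complement of their sum. It has dimension four.

Both $\pi_A$ and $\pi_B$ are ramified of prime degree, so they are surjective on fundamental groups. This has two consequences. First, $H_A$ and $H_B$ are primitive sublattices. Second, each of the two maps is determined, up to an isomorphism of the target, by the corresponding sublattice: it is obtained by integrating a holomorphic form in the complex span of that sublattice, modulo its periods.

The two statements of the next lemma are known from~\cite{MMW} and~\cite{MT} respectively. We include the short proofs.

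\begin{lemma}\label{lem:lattice}
The class $[\omega]$ lies in $V$, and the intersection form on $V_\bZ$ has determinant $36$.
\end{lemma}

\begin{proof}
Being anti-invariant, $[\omega]$ is orthogonal to $H_A$. The zeros of $\omega$ form an unramified fibre of $\pi_B$, so the holomorphic form $\pi_{B*}\omega$ on $B$ has a zero. It therefore vanishes, and $[\omega]$ is orthogonal to $H_B$.

The lattice $H_A\oplus H_B$ has determinant $2^2\cdot3^2$, and we claim that it is primitive. If $\alpha\in H_A\otimes\bQ$ and $\beta\in H_B\otimes\bQ$ have integral sum, then $2\alpha=(1+J^*)(\alpha+\beta)$ and $3\beta=\pi_B^*\pi_{B*}(\alpha+\beta)$ are integral. Hence so are $3\alpha$, $\alpha$ and $\beta$, which gives $\alpha\in H_A$ and $\beta\in H_B$. Since $H^1(X;\bZ)$ is unimodular, the orthogonal complement $V_\bZ$ has the same determinant.
\end{proof}

\subsection{The degree of the parametrisation}

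The group $\Gamma=\mu_3\times\mu_3\times\mu_2$ multiplies $a$, $b$, $c$ by roots of unity and does not change $f$, $g$, $\ell$. It has order $18$ and acts faithfully on $U$.

\begin{lemma}\label{lem:rigid}
Let $\varphi\colon X\to X'$ be an isomorphism between two curves of the family with $\varphi^*H_{A'}=H_A$ and $\varphi^*H_{B'}=H_B$. Then the corresponding points of $U$ lie in one $\Gamma$-orbit. If the parameters are equal, $\varphi$ is the identity or $J$.
\end{lemma}

\begin{proof}
The map $\varphi$ respects the fibres of $\pi_A$ and of $\pi_B$. It therefore commutes with $J$ and induces a M\"obius transformation $m$ of the $x$-line. The branch points of $A\to\bP^1$ are the roots of $fg$ and those of $B\to\bP^1$ are the roots of $\ell f$. So $m$ sends the roots of each of $f$, $g$, $\ell$ to those of its counterpart.

Regard $f$ and $g$ as binary cubics. Since $c\neq0$, the only member of their pencil with a triple root is $f-g$, whose root is $\infty$. Thus $m(\infty)=\infty$. As the roots of $f$ add up to zero, $m(x)=\lambda x$ for some $\lambda$. After rescaling the parameters by $\lambda$, the two pairs $(f,g)$ agree and the two polynomials $\ell$ are proportional. This is the first claim.

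If the parameters are equal, then $\lambda^2=\lambda^3=1$, so $\varphi$ induces a deck transformation of $A\to\bP^1$. A simply branched triple cover has no non-trivial one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
The group $H^1(X;\bZ)$ has countably many sublattices, so $\Phi$ has countable fibres by Lemma~\ref{lem:rigid}. By Theorem~\ref{thm:MMW} its image contains a dense Zariski open subset of $\bP\G$.

Since $J$ fixes the zeros of $\omega$, the anti-invariant parts of relative and absolute cohomology coincide. By Lemma~\ref{lem:lattice}, the period coordinates of the surfaces $(X,\tau\omega)$ lie in $V$. As $\dim V=4$, the period map $(z,\tau)\mapsto[\tau\omega_z]$, for $z$ in a chart of $U$, is generically a local isomorphism, and $V$ is the tangent space of $\G$ at a general point. In particular, for almost every point of $U$,
\begin{enumerate}
\item[(a)] $V$ is the smallest subspace defined over $\bQ$ that contains $[\omega]$.
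\end{enumerate}
Moreover $A$ does not depend on $\ell$, while the modulus of $B$ does. So for almost every point of $U$,
\begin{enumerate}
\item[(b)] $A$ and $B$ are not isogenous.
\end{enumerate}
Almost every point of $\bP\G$ has only preimages that satisfy (a) and (b).

Consider an isomorphism $(X,\bC\omega)\to(X',\bC\omega')$ between two such preimages. By (a) it respects $V$, and hence also $H_A\oplus H_B$. By (b) the two summands span the only non-trivial proper rational Hodge substructures of this sum. They cannot be exchanged, as they determine maps of different degrees. So Lemma~\ref{lem:rigid} applies. It shows that $\Phi$ is almost everywhere $18$-to-one, that a generic $(X,\omega)$ has no automorphisms, and that $(X,\tau\omega)\cong(X,\tau'\omega)$ only for $\tau'=\pm\tau$.

The surfaces $(X,\tau\omega)$ thus cover almost all of $\G$ exactly $36$ times. Lemmas~\ref{lem:cone} and~\ref{lem:lattice} and~\eqref{eq:T} now give
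\[
\vol(\G)=\frac1{36}\cdot\frac{2\pi^4}{3\cdot36}\int_U\Bigl(\frac T2\Bigr)^3=\frac{\pi^4}{2^6\cdot3^5}\int_UT^3 .\qedhere
\]
\end{proof}

\section{Asymptotics of the area}\label{sec:area}

In this section we determine the size of $N$ up to a logarithmic factor. Two kinds of points of $\bP^2$ require attention.
\begin{itemize}
\item \emph{Type I:} the two points $[0:1:0]$ and $[1:0:0]$, at which $f$ or $g$ has the triple root $x_0=0$.
\item \emph{Type II:} the eighteen points with $a^3=b^3=\pm c^3$, at which $f$ and $g$ have the common double root $x_0=\pm c$.
\end{itemize}
At no other point is there a triple root or a common double root.

Near a point $s_0\in\bP^2$ we normalise one of $a,b,c$ to be $1$, choosing $c$ for type II. This trivialises $E$. We write $r$ for the distance to $s_0$ and put $L=1+\bigl|\log|\Delta|\bigr|$. The notation $F\approx G$ means $C^{-1}G\le F\le CLG$.

\begin{prop}\label{prop:area}
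For admissible parameters over a neighbourhood of $s_0$ one has
\[
N\approx r^{-\alpha}|\ell(x_0)|+r^{-\beta}|\ell_1|,\qquad
(\alpha,\beta)=
\begin{cases}
(1,0)&\text{if $s_0$ is of type I,}\\
(\frac23,\frac16)&\text{if $s_0$ is of type II,}\\
(0,0)&\text{otherwise.}
\end{cases}
\]
Here $x_0$ is the multiple root at $s_0$ in the first two cases, and $x_0=0$ in the last.
\end{prop}

\subsection{The area as an integral over the line}

By~\eqref{eq:square},
\[
N=\frac{|w|^{1/3}}{8}\int_\bC\frac{|\ell|}{|fg|}\sum_t|t-2|\;d^2x,
\]
where $t$ runs over the three solutions of~\eqref{eq:A} and $d^2x$ is Lebesgue measure. These solutions add up to zero, so the sum is at least $6$. For large $|g/w|$ each term is comparable to $|g/w|^{1/3}$. Hence the sum is comparable to $1+|g/w|^{1/3}$, and with absolute constants
\begin{equation}\label{eq:W}
N\asymp\int_\bC|\ell|\,W_{f,g}\,d^2x,\qquad
W_{f,g}=\frac{(|f|+|g|)^{1/3}}{|fg|}=\frac{|f|^{-1}+|g|^{-1}}{(|f|+|g|)^{2/3}} .
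\end{equation}
Note that
\begin{equation}\label{eq:Wbounds}
(|f|+|g|)^{-5/3}\le W_{f,g}\le|f|^{-5/3}+|g|^{-5/3}.
\end{equation}

\begin{lemma}\label{lem:log}
Let $(f,g)$ vary in a compact set of pairs of non-zero polynomials of degree at most three with constant difference. Suppose that the compact set $K\subset\bC$ never contains a triple root of $f$ or $g$, or a common double root. If any two roots of $f$, and any two roots of $g$, are at distance at least $\varepsilon>0$, then
\[
\int_KW_{f,g}\,d^2x\le C(1+|\log\varepsilon|).
\]
The same bound holds for $\int_K|f|^{-1}d^2x$, if $f$ varies in a compact set of non-zero polynomials of degree at most three without triple roots in $K$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near one pair and one point of $K$. If neither polynomial has a double root there, the integral is bounded, by~\eqref{eq:Wbounds} and the local integrability of $|x|^{-5/3}$. Suppose that $f$, say, has a double root there. Since $df/dx=dg/dx$, the polynomial $g$ does not vanish at this point. For nearby pairs we then have
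\[
W_{f,g}\le C|f|^{-1}\le C\,|x-x_1|^{-1}|x-x_2|^{-1},
\]
where $x_1,x_2$ are the two nearby roots of $f$. The integral of the right-hand side over a disc is $O(1+|\log\varepsilon|)$. The last statement is proved in the same way.
\end{proof}

\subsection{Rescaling at the special points}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Near $s_0$ the roots of $f$ and $g$ are bounded and the discriminants are multiples of $a^6-c^6$ and $b^6-c^6$. We can therefore take $\varepsilon=C^{-1}|\Delta|^{1/2}$ in Lemma~\ref{lem:log}, and its bound becomes $CL$. For large $|x|$ we have $W_{f,g}\le C|x|^{-5}$. If $s_0$ is of neither type, these two facts and~\eqref{eq:W} give $N\le CL(|\ell_0|+|\ell_1|)$. The lower bound follows from~\eqref{eq:Wbounds} by integrating over the unit disc.

Now let $s_0$ be of type I or II. For the same reasons the region $|x-x_0|\ge1$ contributes at most $CL(|\ell_0|+|\ell_1|)$, which is within the claimed bound. On the disc $|x-x_0|\le1$ we substitute $x=x_0+\rho\xi$, with $\rho$ as follows. By symmetry it is enough to treat one point of each type.

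\emph{Type I, $s_0=[0:1:0]$.} Take $\rho=r$. On the disc $|g|\asymp1$ and $f$ is bounded, so
\[
W_{f,g}\asymp r^{-3}\,\widetilde W(\xi),\qquad
\widetilde W=\bigl|\xi^3-3(c/r)^2\xi+2(a/r)^3\bigr|^{-1}.
\]
Since $|a|+|c|\asymp r$, these cubics stay in a compact set and have no triple root.

\emph{Type II, $s_0=[1:1:1]$.} Take $\rho=r^{1/2}$. Here $f=(x-1)^2(x+2)+2(a^3-1)$, and similarly for $g$. Thus
\[
W_{f,g}=r^{-5/3}\,\widetilde W(\xi),\qquad
\widetilde W=W_{\xi^2(3+\rho\xi)+\sigma_1,\ \xi^2(3+\rho\xi)+\sigma_2},
\]
where $\sigma_1=2(a^3-1)/r$ and $\sigma_2=2(b^3-1)/r$ satisfy $|\sigma_1|+|\sigma_2|\asymp1$. On any fixed disc, and for small $\rho\ge0$, these pairs satisfy the hypotheses of Lemma~\ref{lem:log}, because their only critical point there is the simple one at $\xi=0$.

In both cases, for a large fixed $R$ and all small $r$,
\begin{gather*}
\widetilde W\ge C^{-1}\ \text{ for }|\xi|\le1,\qquad
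\widetilde W\le C|\xi|^{-3}\ \text{ for }R\le|\xi|\le\rho^{-1},\\
\int_{|\xi|\le R}\widetilde W\,d^2\xi\le CL .
\end{gather*}
The last bound is Lemma~\ref{lem:log}, since rescaling only moves the roots further apart. Also $\log(1/\rho)\le CL$, because $\Delta$ vanishes at $s_0$. It follows that
\[
\int_{|\xi|\le\rho^{-1}}\bigl|\ell(x_0)+\rho\,\ell_1\xi\bigr|\,\widetilde W\,d^2\xi\approx|\ell(x_0)|+\rho\,|\ell_1| .
\]
The contribution of the disc to~\eqref{eq:W} is this quantity multiplied by $\rho^2r^{-3}=r^{-1}$ for type I, and by $\rho^2r^{-5/3}=r^{-2/3}$ for type II. This gives the stated exponents.
\end{proof}

\section{Calculation of the volume}\label{sec:vol}

It remains to evaluate the integral in Proposition~\ref{prop:param}. We do so by absorbing the powers of $r$ in Proposition~\ref{prop:area} into a modification of the bundle $E$.

\subsection{Volume of the gothic locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
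Blow up the twenty points of types I and II. Let $F_j$ be the exceptional curves and $(\alpha_j,\beta_j)$ the corresponding exponents. To clear the denominators of the exponents we use Kawamata's covering lemma~\cite[Proposition~4.1.12]{Laz}. It provides a smooth projective surface $S$ and a finite map from $S$ to the blow-up, of some degree $d$, under which each $F_j$ pulls back to $6D_j$ for an effective divisor $D_j$. We keep the names $E$ and $F_j$ for the pullbacks to $S$, and write $h$ for the pullback of the class of a line. Then
\[
h^2=d,\qquad F_j^2=-d,\qquad h\cdot F_j=0,\qquad F_j\cdot F_k=0\quad(j\ne k).
\]

Near $D_j$ the bundle $E$ is trivialised by the coordinates $\ell(x_0)$ and $\ell_1$. Let $E'\subset E$ be the subsheaf of sections for which these coordinates vanish along $6\alpha_jD_j$ and $6\beta_jD_j$ respectively, for every $j$. It is locally free of rank two. If $z$ is a local equation of $D_j$, then $r\asymp|z|^6$, and $z^{-6\alpha_j}\ell(x_0)$ and $z^{-6\beta_j}\ell_1$ are fibre coordinates on $E'$. Proposition~\ref{prop:area} therefore says that $N\approx N'$ for any smooth hermitian norm $N'$ on $E'$.

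Let $Z=\bP(E')$ and let $U'\subset Z$ be the preimage of $U$, which has degree $d$ over $U$. The smooth form $\theta=dd^c\log N'^2$ represents $c_1(\cO_Z(1))$, and on $U'$ we have $T=\theta+dd^cu$ with $u=2\log(N/N')$. Condition (ii) of Proposition~\ref{prop:chern} holds because $N\approx N'$. Condition (i) holds by~\eqref{eq:T}, since a holomorphic disc in $U$ lifts to a disc of admissible parameters. Hence
\[
d\int_UT^3=\int_Zc_1(\cO_Z(1))^3=s_2(E'),
\]
where the Segre number $s_2(E')$ is the part of degree two of $c(E')^{-1}$, see~\cite[Chapter~3]{Ful}.

The quotient $E/E'$ is the direct sum of the structure sheaves of the divisors $6\alpha_jD_j=\alpha_jF_j$ and $6\beta_jD_j=\beta_jF_j$. The Whitney formula gives
\[
c(E')=(1+3h)(1+2h)\prod_j(1-\alpha_jF_j)(1-\beta_jF_j),
\]
and so
\begin{align*}
\int_UT^3&=(3^2+3\cdot2+2^2)-\sum_j(\alpha_j^2+\alpha_j\beta_j+\beta_j^2)\\
&=19-2\cdot1-18\Bigl(\frac49+\frac19+\frac1{36}\Bigr)=\frac{13}2 .
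\end{align*}
By Proposition~\ref{prop:param},
\[
\vol(\G)=\frac{\pi^4}{2^6\cdot3^5}\cdot\frac{13}2=\frac{13}{2^7\cdot3^5}\,\pi^4 .\qedhere
\]
\end{proof}

\subsection{Comparison of normalisations}

The following check is not part of the proof. Chen~\cite{Che} works with the quadratic differentials $(A,\omega^2)$, labels their three poles, and uses the class $\eta$ of the tautological bundle rather than that of its dual. Dividing by the degree $18$ of $\Phi$, multiplying by $3!$ and changing the sign, our integral becomes
\[
-\frac{3!}{18}\cdot\frac{13}{2}=-\frac{13}{6},
\]
which is his value of $\int\eta^3$.

\begin{thebibliography}{EMMW20}

\bibitem[CG72]{CG}
J.~Carlson and P.~Griffiths, \emph{A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. (2) \textbf{95} (1972), 557--584.

\bibitem[Che21]{Che}
D.~Chen, \emph{Dynamical invariants and intersection theory on the flex and gothic loci}, arXiv:2105.11487.

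\bibitem[CGM25]{CGM}
D.~Chen, E.~Goujard and M.~M\"oller, \emph{Area Siegel--Veech constants for affine invariant submanifolds of REL zero}, arXiv:2504.03025.

\bibitem[CMS19]{CMS}
D.~Chen, M.~M\"oller and A.~Sauvaget, \emph{Masur-Veech volumes and intersection theory: the principal strata of quadratic differentials}, with an appendix by G.~Borot, A.~Giacchetto and D.~Lewanski, arXiv:1912.02267.

\bibitem[CMZ19]{CMZ}
M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The area is a good enough metric}, arXiv:1910.14151.

\bibitem[EMMW20]{EMMW}
A.~Eskin, C.~McMullen, R.~Mukamel and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020), 1039--1086.

\bibitem[EMM15]{EMM}
A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

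\bibitem[EO01]{EO}
A.~Eskin and A.~Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. \textbf{145} (2001), 59--103.

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GZ07]{GZ}
V.~Guedj and A.~Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007), 442--482.

\bibitem[KN20]{KN}
V.~Koziarz and D.-M.~Nguyen, \emph{Variation of Hodge structure and enumerating tilings of surfaces by triangles and squares}, arXiv:2007.04185.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MMW17]{MMW}
C.~McMullen, R.~Mukamel and A.~Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. (2) \textbf{185} (2017), 957--990.

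\bibitem[MT20]{MT}
M.~M\"oller and D.~Torres-Teigell, \emph{Euler characteristics of Gothic Teichm\"uller curves}, Geom. Topol. \textbf{24} (2020), 1149--1210.

\bibitem[Mum77]{Mum}
D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[Ngu]{Ngu}
D.-M.~Nguyen, \emph{On the volumes of linear subvarieties in moduli spaces of projectivized Abelian differentials}, Math. Ann.

\bibitem[Sau18]{Sau}
A.~Sauvaget, \emph{Volumes and Siegel-Veech constants of $\cH(2g-2)$ and Hodge integrals}, Geom. Funct. Anal. \textbf{28} (2018), 1756--1779.

\bibitem[Tor20]{Tor}
D.~Torres-Teigell, \emph{Masur-Veech volume of the gothic locus}, J. Lond. Math. Soc. (2) \textbf{102} (2020).

\bibitem[Zor02]{Zor}
A.~Zorich, \emph{Square tiled surfaces and Teichm\"uller volumes of the moduli spaces of abelian differentials}, in: Rigidity in dynamics and geometry, Springer, 2002, 459--471.

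\end{thebibliography}

\end{document}
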